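\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\At}{\mathsf{At}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\clip}[1]{\lceil\!\lceil #1\rfloor\!\rfloor}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{assn}[thm]{Assumption}

\title{A Janin--Walukiewicz Theorem for Fuzzy Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
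The Janin--Walukiewicz theorem identifies the modal $\mu$-calculus with the bisimulation-invariant part of monadic second-order logic. We prove a real-valued version. In fuzzy logic with minimum, negation and constant shifts, a monadic second-order formula is non-expansive w.r.t.\ behavioural distance if and only if it is equivalent to a formula of the fuzzy $\mu$-calculus. The equivalence is exact, and it holds both over all models and over finite models. For arbitrary propositional connectives and quantification over crisp sets, we prove a characterization up to uniform approximation and show that it cannot be made exact.
\end{abstract}

\section{Introduction}

In a fuzzy transition system, propositions and transitions hold to a degree in the unit interval, and modal formulas evaluate to such degrees. As in the two-valued case, properties of long-term behaviour require fixpoints. These have been studied in multi-valued model checking~\cite{BG04} and in quantitative verification~\cite{AFS09}.

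The two-valued $\mu$-calculus owes its canonical status to the theorem of Janin and Walukiewicz~\cite{JW96}: it expresses every bisimulation-invariant property that is definable in monadic second-order logic (MSO). This is the second-order counterpart of van Benthem's theorem~\cite{Ben76}. The finite-model version of van Benthem's theorem is due to Rosen~\cite{Ros97}. That of the Janin--Walukiewicz theorem stayed open until recent work of Colcombet, Doumane and Kuperberg~\cite{CDK25}.

For real-valued logics, the role of bisimulation invariance is played by non-expansivity w.r.t.\ behavioural distance. Wild, Schr\"oder, Pattinson and K\"onig~\cite{WSPK18} showed that non-expansive formulas of fuzzy first-order logic are uniform limits of fuzzy modal formulas. Their theorem falls short of the classical picture in three respects. It does not cover recursion, it gives approximation instead of equivalence, and its hypothesis ranges over infinite models.

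We establish the second-order theorem without these restrictions, using the same models, connectives and distance as~\cite{WSPK18}. Our main result is that \emph{the fuzzy $\mu$-calculus is exactly the non-expansive fragment of fuzzy MSO, over all models and over finite models} (Theorem~\ref{thm:main}). Here MSO may quantify over both crisp and fuzzy sets. It even suffices to assume invariance under exact bisimulations. The proof also yields uniform interpolation for the fuzzy $\mu$-calculus. For MSO over crisp sets with \emph{arbitrary} connectives, including those of \L{}ukasiewicz, G\"odel and product logic, the same $\mu$-calculus still approximates every non-expansive formula (Theorem~\ref{thm:approx}).

We use the two-valued theorems as black boxes; the work lies in recovering exact truth values from them. One could analyse a formula $\phi$ one range of truth values at a time, but the logic has no addition with which to assemble the pieces. We therefore construct pieces that lie below $\phi$ everywhere, so that they can be joined by a maximum. A symmetry of the connectives gives finitely many classes $\overline{K_T}$ of pointed models such that
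\begin{equation}\label{eq:cones}
\phi(a)=\max_T\bigl(T-d(a,\overline{K_T})\bigr),
\end{equation}
where each $\overline{K_T}$ is described by an automaton imposing interval constraints. We then prove that \emph{the behavioural distance to such a class is definable in the fuzzy $\mu$-calculus}.

Three proofs are deferred to the appendix.

\paragraph{Related Work}
The approximation theorem of~\cite{WSPK18} has been carried over to probabilistic logic~\cite{WSPK19} and to quantitative coalgebraic logics~\cite{WS21}, in both cases at the first-order level. Coalgebraic Janin--Walukiewicz theorems~\cite{ESV17} concern two-valued logics. We know of no published second-order characterization of a real-valued modal logic.

A $\mu$-calculus with constant shifts was used by de Alfaro, Faella and Stoelinga~\cite{AFS09} to characterize distances between states of metric transition systems. Distances involving specifications in the greatest-fixpoint fragment appear in~\cite{FKLT14}. Gebhart, Schr\"oder and Wild~\cite{GSW26} recently proved uniform interpolation for the fixpoint-free logic.

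Several of our tools are borrowed. Passing between lattice-valued formulas and their two-valued cuts is standard~\cite{BG04}, and it is folklore that minimum and maximum commute with monotone changes of scale. Equation~\eqref{eq:cones} has the shape of McShane's extension formula~\cite{McS34}. Relaxing the transitions of a disjunctive automaton follows D'Agostino and Hollenberg's treatment of bisimulation quantifiers~\cite{DH00}.

\section{Fuzzy Fixpoint Logic and MSO}

Fix a finite set $\At$ of atoms. A \emph{model} $\CA$ consists of a non-empty set $A$ of states, maps $p^\CA\colon A\to[0,1]$ for $p\in\At$, and a map $R^\CA\colon A\times A\to[0,1]$. We call the values of these maps the \emph{entries} of $\CA$. If $\CA$ and $\CB$ have the same states, then $\norm{\CA-\CB}$ is the supremum of the absolute differences of corresponding entries.

The \emph{fuzzy $\mu$-calculus} adds fixpoints to the modal logic of~\cite{WSPK18}:
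\[
\phi::=c\mid p\mid X\mid\phi\ominus c\mid\neg\phi\mid\phi\land\phi\mid\Diamond\phi\mid\mu X.\phi .
\]
Here $c\in\mathbb{Q}\cap[0,1]$, and in $\mu X.\phi$ the variable $X$ occurs only \emph{positively}, that is, under an even number of negations. Formulas and variables denote maps $A\to[0,1]$. We put $u\ominus c=\max(u-c,0)$, $\neg u=1-u$, $u\land v=\min(u,v)$, and
\[
(\Diamond\phi)(a)=\sup_{a'\in A}\min\bigl(R(a,a'),\phi(a')\bigr).
\]
The operator $\mu$ takes least fixpoints in the pointwise order. By duality we obtain $\lor$, $\nu$ and $u\oplus c=\min(u+c,1)$. A \emph{$\mu$-formula} is a formula of this language without free variables.

Formulas of \emph{fuzzy MSO} are given by
\[
\phi::=c\mid p(x)\mid R(x,y)\mid x=y\mid Z(x)\mid X(x)\mid\phi\ominus c\mid\neg\phi\mid\phi\land\phi\mid\exists x.\phi\mid\exists Z.\phi\mid\exists X.\phi .
\]
The variables $x$, $Z$ and $X$ range over states, crisp sets $A\to\{0,1\}$ and fuzzy sets $A\to[0,1]$, respectively. Equality is crisp, $\exists$ is supremum, and $\forall$ is its dual. We write $\phi(x)$ when $x$ is the only free variable, and $\phi_\CA(a)$ or $\phi(a)$ for the value at $a$.

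\begin{lem}[Standard translation]\label{lem:st}
Every $\mu$-formula is equivalent, over all models, to a formula $\phi(x)$ of fuzzy MSO.
\end{lem}

\noindent The usual translation is unavailable because the language has no crisp comparison of fuzzy sets. The appendix gives a translation using finitely many crisp sets.

\begin{expl}
The formula $\mu X.\,p\lor(\Diamond X\ominus c)$ rates the best route to $p$, charging $c$ for each step. In fuzzy MSO, the formula
\[
\mathit{reach}(x,y)=\forall Z.\,\neg Z(x)\lor Z(y)\lor\exists u\exists v.\,(Z(u)\land\neg Z(v)\land R(u,v))
\]
gives the supremum, over all paths from $x$ to $y$, of the least degree of a transition on the path. On finite models, $\exists y\exists z.\,\mathit{reach}(x,y)\land R(y,z)\land\mathit{reach}(z,y)$ is therefore equivalent to $\nu X.\Diamond X$. However, it distinguishes a loop from an infinite chain. As in the two-valued case~\cite{CDK25}, invariance over finite models is thus strictly weaker than invariance over all models.
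\end{expl}

\begin{assn}
From now on, $\Cl$ is either the class of all models or the class of finite models.
\end{assn}

\noindent We compare fixpoints in different lattices by means of the following observation.

\begin{lem}\label{lem:transfer}
Let $L,L'$ be complete lattices, and let $D\subseteq L\times L'$ be closed under arbitrary joins and meets. If monotone maps $f\colon L\to L$ and $f'\colon L'\to L'$ send $D$-related arguments to $D$-related values, then $(\mu f,\mu f')$ and $(\nu f,\nu f')$ belong to $D$.
\end{lem}
\begin{proof}
All stages of the transfinite iterations of $f\times f'$ from the bottom and from the top lie in $D$.
\end{proof}

\section{Behavioural Distance}

\begin{defn}
Let $\eps\in[0,1]$. An \emph{$\eps$-bisimulation} between $\CA$ and $\CB$ is a relation $\rho\subseteq A\times B$ such that for all $(a,b)\in\rho$:
\begin{itemize}
\item $|p^\CA(a)-p^\CB(b)|\le\eps$ for all $p\in\At$;
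\item if $R^\CA(a,a')>\eps$, then there is $b'$ with $(a',b')\in\rho$ and $R^\CB(b,b')\ge R^\CA(a,a')-\eps$;
\item the symmetric condition holds for transitions from $b$.
\end{itemize}
The \emph{behavioural distance} $d(a,b)$ is the infimum of those $\eps$ for which $a,b$ are \emph{$\eps$-bisimilar}, i.e.\ related by some $\eps$-bisimulation. For a class $K$ of pointed models, $d(a,K)$ is the infimum of the distances from $a$ to members of $K$, with $d(a,\emptyset)=1$.
\end{defn}

\noindent This is the distance of~\cite{WSPK18}, as the winning positions of duplicator in their $\eps$-game form the largest $\eps$-bisimulation. If $\norm{\CA-\CB}\le\eps$, then the identity relation is an $\eps$-bisimulation.

A formula $\phi$ is \emph{non-expansive over $\Cl$} if $|\phi(a)-\phi(b)|\le d(a,b)$ for all states $a,b$ of models in $\Cl$. It is \emph{qualitatively invariant over $\Cl$} if $\phi(a)=\phi(b)$ whenever such states are $0$-bisimilar. The next lemma is proved in the appendix; see~\cite{AFS09} for its analogue on metric transition systems.

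\begin{lem}\label{lem:inv}
Every $\mu$-formula is non-expansive.
\end{lem}

\noindent Two states at small distance can be presented on a common state set.

\begin{lem}\label{lem:frame}
Let $(\CA,a)$ and $(\CB,b)$ be $\eps$-bisimilar, with $\CA,\CB\in\Cl$. There are models $\CA',\CB'\in\Cl$ with the same states, and a state $e$, such that $\norm{\CA'-\CB'}\le\eps$ and $(\CA',e)$, $(\CB',e)$ are $0$-bisimilar to $(\CA,a)$, $(\CB,b)$, respectively.
\end{lem}
\begin{proof}
Let $\rho$ be an $\eps$-bisimulation containing $e=(a,b)$. The new state set is the disjoint union $\rho+A+B$. Both new models copy $\CA$ on the summand $A$ and $\CB$ on the summand $B$. At $(u,v)\in\rho$, the model $\CA'$ has the atom values of $u$ and $\CB'$ those of $v$. The transitions from $(u,v)$ have the following degrees:
\[
\begin{array}{c|c|c}
\text{target}&\text{in }\CA'&\text{in }\CB'\\\hline
(u',v')\in\rho&\min(R^\CA(u,u'),R^\CB(v,v')+\eps)&\min(R^\CB(v,v'),R^\CA(u,u')+\eps)\\
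u'\in A&\min(R^\CA(u,u'),\eps)&0\\
v'\in B&0&\min(R^\CB(v,v'),\eps)
\end{array}
\]
All remaining transitions have degree $0$. Corresponding entries differ by at most $\eps$.

The projection from $\rho+A$ to $A$ is a $0$-bisimulation between $\CA'$ and $\CA$. Indeed, no transition has greater degree than its projection. Conversely, a transition from $u$ to $u'$ is matched at $(u,v)$ by the target $u'$ if its degree is at most $\eps$, and otherwise by a target $(u',v')$ supplied by $\rho$. The argument for $\CB'$ is symmetric.
\end{proof}

\begin{lem}\label{lem:norm}
For every formula $\phi(x)$ of fuzzy MSO we have $|\phi_\CA(a)-\phi_\CB(a)|\le\norm{\CA-\CB}$. Hence, if $\phi$ is qualitatively invariant over $\Cl$, then it is non-expansive over $\Cl$.
\end{lem}
\begin{proof}
All connectives and quantifiers are non-expansive in the supremum norm, so the inequality follows by induction. It holds also in the presence of parameters, with free fuzzy set variables treated as atoms. The second claim follows by Lemma~\ref{lem:frame}.
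\end{proof}

\noindent The proof of the main result now has three steps:
\begin{itemize}
\item we relate the value of an MSO formula on any model to its values on models with entries in a fixed finite set (Section~\ref{sec:regrading});
\item we define the distance to a regular class of such models by a $\mu$-formula (Section~\ref{sec:automata}); and
\item we combine the two to obtain~\eqref{eq:cones} (Section~\ref{sec:main}).
\end{itemize}

\section{Regrading}\label{sec:regrading}

Fix $N\ge1$. In this section, all formulas belong to fuzzy MSO and have their constants in $\frac1N\Int$. Put
\[
h=\tfrac1{2N},\qquad \Gamma=h\Int\cap[0,1],\qquad H=\tfrac h2\Int\cap[0,1].
\]
The intervals $[g,g+h]$ with $g\in h\Int$ are the \emph{cells}. Thus $H$ consists of the end points and midpoints of the cells in $[0,1]$.

\begin{defn}
A \emph{regrading} is a continuous non-decreasing map $\sigma\colon\mathbb{R}\to\mathbb{R}$ with $\sigma(-u)=-\sigma(u)$ and $\sigma(u+2h)=\sigma(u)+2h$. The model $\sigma\CA$ is obtained by applying $\sigma$ to every entry of $\CA$.
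\end{defn}

\noindent The two equations say that $\sigma$ commutes with the reflection in every point of $h\Int$. So $\sigma$ fixes these points and maps each cell onto itself. Conversely, any continuous non-decreasing self-map of one cell that fixes its end points extends to a regrading by repeated reflection.

\begin{lem}\label{lem:equiv}
For every regrading $\sigma$, we have $\phi_{\sigma\CA}(a)=\sigma(\phi_\CA(a))$.
\end{lem}
\begin{proof}
We use induction on formulas with parameters, regrading the values of free fuzzy set variables along with the model. The map $\sigma$ fixes $0$, $1$ and all constants. Since these are multiples of $2h$, it commutes with $\neg$ and with each $(-)\ominus c$. Being monotone and continuous, it commutes with minima and suprema. For $\exists X$, note in addition that every fuzzy set has the form $\sigma\circ X$, because $\sigma$ maps $[0,1]$ onto itself.
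\end{proof}

\noindent A model is \emph{discrete} if all its entries lie in $H$.

\begin{lem}\label{lem:discrete}
On a discrete model, and with $H$-valued parameters, every formula takes its value in $H$. This value does not change if fuzzy set quantifiers are restricted to $H$-valued sets.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:equiv} with $2N$ in place of $N$. The corresponding regradings fix the model and the parameters, so they fix the value of the formula. Every number in $[0,1]\setminus H$ is moved by one of them. This proves the first claim.

Suppose that $\exists X.\psi$ has value $m\in H$. Choose $X$ with $\psi(X)>m-h/4$, and round its values to nearest points of $H$ to obtain $X'$. By Lemma~\ref{lem:norm}, $\psi(X')>m-h/2$. Since $\psi(X')\in H$, we get $\psi(X')=m$. The second claim follows by induction.
\end{proof}

\noindent We read a discrete model as a system of interval constraints. For $m\in H$, put
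\[
I(m)=\begin{cases}\{m\}&\text{if }m\in\Gamma,\\ [m-h/2,\,m+h/2]&\text{otherwise.}\end{cases}
\]
A model $\CB$ is an \emph{instance} of a discrete model $\CM$ if it has the same states and each of its entries lies in $I(m)$, where $m$ is the corresponding entry of $\CM$. Then $\norm{\CB-\CM}\le h/2$. Every model is an instance of some discrete model.

The next lemma is the source of exactness: neither part loses a rounding error of order $h$.

\begin{lem}\label{lem:round}
\leavevmode
\begin{enumerate}
\item If $\CB$ is an instance of $\CM$ and $\phi_\CM(a)\ge T$ with $T\in\Gamma$, then $\phi_\CB(a)\ge T$.
\item Let $t=\phi_\CA(a)>0$, let $T$ be the least element of $\Gamma$ with $T\ge t$, and let $\eps>T-t$. There are a discrete model $\CM$ with $\phi_\CM(a)\ge T$ and an instance $\CB$ of $\CM$ with $\norm{\CA-\CB}\le\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\mathcal D$ be the entrywise average of $\CM$ and $\CB$. Then $\norm{\mathcal D-\CM}\le h/4$, so $\phi_{\mathcal D}(a)\ge T-h/4$. Let $\sigma$ be the regrading that is constant on the two outer quarters of each cell and has slope $2$ on its middle half. Then $\sigma\mathcal D=\CB$, and therefore
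\[
\phi_\CB(a)=\sigma(\phi_{\mathcal D}(a))\ge\sigma(T-h/4)=T.
\]

(2) As $T-t<h$, we may assume $\eps<h$. Choose $0<\delta<\min(\eps,h-\eps)$, so that
\[
T-h<T-h+\delta<T-\eps<t\le T.
\]
Take a regrading $\sigma$ that has the constant value $T-h/2$ on $[T-h+\delta,T-\eps]$ and satisfies $\sigma(t)=T$. Then $\phi_{\sigma\CA}(a)=T$. Obtain $\CM$ by rounding each entry of $\sigma\CA$ to a nearest point of $H$. Lemma~\ref{lem:norm} gives $\phi_\CM(a)\ge T-h/4$, so $\phi_\CM(a)\ge T$ by Lemma~\ref{lem:discrete}.

Let $u$ be an entry of $\CA$, lying in a cell $J\subseteq[0,1]$, and let $m$ be the corresponding entry of $\CM$. Since $\sigma(u)\in J$, the number $m$ is the midpoint or an end point of $J$. If it is the midpoint, then $u\in I(m)$. Otherwise $\sigma(u)$ lies strictly on the same side of the midpoint as $m$. Up to an isometry, $\sigma$ acts on $J$ as it does on $[T-h,T]$, so $|u-m|\le\max(\delta,\eps)=\eps$. Replacing each $u$ by the nearest point of $I(m)$ thus gives the required $\CB$.
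\end{proof}

\section{Distance to a Regular Class}\label{sec:automata}

To apply the two-valued theory, we code discrete models by labelled graphs. Let $\Sigma=H\times H^\At$. A \emph{graph} $\CS=(S,E,\lambda)$ has an edge relation $E\subseteq S\times S$ and a labelling $\lambda\colon S\to\Sigma$. We write $\lambda(s)=(w(s),(\lambda_p(s))_{p\in\At})$. If $\Cl$ is the class of finite models, then graphs are required to be finite. The discrete model $\CM(\CS)$ has state set $S$ and entries
\[
p(s)=\lambda_p(s),\qquad R(s,s')=\begin{cases}w(s')&\text{if }(s,s')\in E,\\0&\text{otherwise.}\end{cases}
\]
An ordinary bisimulation between graphs is a $0$-bisimulation between the associated models.

\begin{defn}
A class $K$ of pointed discrete models in $\Cl$ is \emph{regular} if it is closed under $0$-bisimilarity among such models, and the condition $(\CM(\CS),s)\in K$ on pointed graphs is definable in two-valued MSO. Its \emph{hull} $\overline K$ consists of all $(\CB,b)$ such that $\CB$ is an instance of some $\CM$ with $(\CM,b)\in K$.
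\end{defn}

\noindent This section proves the following.

\begin{thm}\label{thm:distance}
For every regular class $K$ there is a $\mu$-formula $\theta_K$ such that
\[
\theta_K(a)=1-d(a,\overline K)
\]
for all states $a$ of models in $\Cl$.
\end{thm}

\noindent We first state the classical results that we need. A \emph{parity game} has a set $V$ of positions with priorities $\Omega\colon V\to\{0,\dots,n\}$. In each round, Eve chooses a subset of $V$ that is admissible at the current position, and Adam chooses the next position from that subset. A player without a move loses. Eve wins an infinite play if the largest priority occurring infinitely often is even. Let $\eta_i$ be $\nu$ for even $i$ and $\mu$ for odd $i$.

\begin{fact}[\cite{EJ91,AN01}]\label{fact:games}
Eve's winning region is
\[
\eta_nY_n\cdots\eta_0Y_0.\ \{v\mid\text{some $P$ admissible at $v$ has $v'\in Y_{\Omega(v')}$ for all $v'\in P$}\},
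\]
and she has a positional strategy that wins from every position in this region.
\end{fact}

\noindent An \emph{automaton} consists of a finite set $Q$ of states, initial states $Q_0\subseteq Q$, labels $\lambda\colon Q\to\Sigma$, transitions $\Delta(q)\subseteq\mathcal P(Q)$, and priorities $\Omega\colon Q\to\{0,\dots,n\}$. Its \emph{acceptance game} on $\CS$ has positions $(q,s)$ of priority $\Omega(q)$. Eve can move at $(q,s)$ only if $\lambda(q)=\lambda(s)$. She then chooses $U\in\Delta(q)$ and a relation $P\subseteq U\times E(s)$ that projects onto both $U$ and the set $E(s)$ of successors of $s$. The pointed graph $(\CS,s)$ is \emph{accepted from $q$} if she wins at $(q,s)$, and \emph{accepted} if this holds for some $q\in Q_0$.

\begin{fact}[\cite{JW95,JW96,CDK25}]\label{fact:jw}
Over all graphs, and also over finite graphs, every MSO-definable and bisimulation-invariant class of pointed graphs is the class accepted by some automaton.
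\end{fact}

\noindent In detail, such a class is definable in the two-valued $\mu$-calculus by \cite[Theorem~11]{JW96} or \cite[Theorem~2]{CDK25}, respectively, and formulas translate into disjunctive automata~\cite{JW95}. Our format is obtained by splitting each state according to the letter that it reads.

Now fix a regular class $K$ and an automaton accepting $\{(\CS,s)\mid(\CM(\CS),s)\in K\}$. Delete the states from which nothing is accepted, together with the transitions that mention them; winning strategies never use these. By the finite model property of the two-valued $\mu$-calculus, we can then fix for each $r\in Q$ a \emph{finite} pointed graph $(\CS_r,s_r)$ accepted from $r$. We use the notation $w(q)$, $\lambda_p(q)$ also for automaton states, and put $l_q=\min I(w(q))$.

\begin{defn}
Let $\CA$ be a model and $\eps\in[0,1]$. The \emph{$\eps$-tolerance game} on $\CA$ has positions $(q,a)\in Q\times A$ of priority $\Omega(q)$. At $(q,a)$, Eve chooses $U\in\Delta(q)$ and $P\subseteq U\times A$ subject to the following conditions, and Adam picks a pair in $P$.
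\begin{itemize}
\item[(T1)] For every $p\in\At$, the value $p(a)$ is within $\eps$ of $I(\lambda_p(q))$.
\item[(T2)] Every $(r,a')\in P$ satisfies $R(a,a')\ge l_r-\eps$, and every $r\in U$ with $l_r>\eps$ occurs in some pair of $P$.
\item[(T3)] If $g\in\Gamma\setminus\{1\}$ and $R(a,a')>g+\eps$, then $P$ contains a pair $(r,a')$ with $w(r)=g+h/2$.
\end{itemize}
\end{defn}

\noindent A single formula describes these games for all $\eps$ at once. Define shifted modalities by
\[
\langle l\rangle\psi=\bigl(\Diamond(\psi\ominus(1-l))\bigr)\oplus(1-l),\qquad
[g]\psi=\neg\bigl((\Diamond(\neg\psi\oplus g))\ominus g\bigr).
\]
If $I(\lambda_p(q))=[u,u']$, let $\alpha_{q,p}=(p\oplus(1-u))\land(\neg p\oplus u')$. With a variable $X_r$ for each $r\in Q$, put
\begin{equation}\label{eq:system}
F_q=\bigwedge_{p\in\At}\alpha_{q,p}\ \land\bigvee_{U\in\Delta(q)}\Bigl(\ \bigwedge_{r\in U}\langle l_r\rangle X_r\ \land\bigwedge_{g\in\Gamma\setminus\{1\}}[g]\bigvee_{\substack{r\in U\\ w(r)=g+h/2}}X_r\Bigr).
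\end{equation}
Empty disjunctions are $0$ and empty conjunctions are $1$. All variables occur positively.

For $Y_0,\dots,Y_n\colon Q\times A\to[0,1]$, let $F(Y_0,\dots,Y_n)(q,a)$ be the value of $F_q$ at $a$ when each $X_r$ is interpreted as $Y_{\Omega(r)}(r,-)$. Put
\[
v=\eta_nY_n\cdots\eta_0Y_0.\,F(Y_0,\dots,Y_n).
\]
By Beki\v c's principle for eliminating simultaneous fixpoints~\cite{AN01}, each $v(q,-)$ is defined by a $\mu$-formula $v_q$ that does not depend on $\CA$. We take
\[
\theta_K=\bigvee_{q\in Q_0}v_q .
\]

\begin{lem}\label{lem:cuts}
If $v_q(a)>1-\eps$, then Eve wins the $\eps$-tolerance game at $(q,a)$. If she wins it at $(q,a)$, then $v_q(a)\ge1-\eps$.
\end{lem}

\noindent The proof, given in the appendix, matches the three kinds of conjunct in~\eqref{eq:system} with (T1)--(T3). The next two lemmas give the two halves of Theorem~\ref{thm:distance}.

\begin{lem}\label{lem:hull}
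If $(\CB,b)\in\overline K$, then $\theta_K(b)=1$.
\end{lem}
\begin{proof}
Let $\CB$ be an instance of $\CM$, with $(\CM,b)\in K$. Form a graph $\CS$ on $H\times B$ in which $(m,a)$ has label $(m,(p^\CM(a))_p)$ and has an edge to $(m',a')$ exactly when $m'\le R^\CM(a,a')$. The second projection is a $0$-bisimulation between $\CM(\CS)$ and $\CM$. So $(\CS,(0,b))$ is accepted from some $q_0\in Q_0$.

Eve plays the $0$-tolerance game on $\CB$ from $(q_0,b)$ by projecting a winning strategy for the acceptance game. Suppose that this strategy chooses $U,P$ at $(q,(m,a))$. As it is winning, labels match at this position and at all pairs in $P$. These pairs therefore have the form $(r,(w(r),a'))$. Eve chooses $U$ and the corresponding pairs $(r,a')$. We check that this move is legal.

Condition (T1) holds because $\CB$ is an instance of $\CM$. For (T2), every $r\in U$ occurs in $P$. Moreover, each chosen pair has $w(r)\le R^\CM(a,a')$, so
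\[
l_r\le\min I(R^\CM(a,a'))\le R^\CB(a,a').
\]
For (T3), if $R^\CB(a,a')>g$, then $R^\CM(a,a')\ge g+h/2$. Hence $(g+h/2,a')$ is a successor of $(m,a)$ and occurs in $P$.

Projection preserves the priorities along a play, so Eve wins. Now apply Lemma~\ref{lem:cuts}.
\end{proof}

\begin{lem}\label{lem:repair}
Let $\CA\in\Cl$ and $\theta_K(a_0)>1-\eps$. Then $a_0$ is $\eps$-bisimilar to a member of $\overline K$.
\end{lem}
\begin{proof}
Let $W$ be Eve's winning region in the $\eps$-tolerance game. By Lemma~\ref{lem:cuts}, it contains $b=(q_0,a_0)$ for some $q_0\in Q_0$. Fix a positional winning strategy on $W$.

Build a graph $\CS$ from $W$ and disjoint copies of the graphs $\CS_r$. A node $(q,a)\in W$ has label $\lambda(q)$. If the strategy chooses $U,P$ there, then its successors are the pairs in $P$ and the nodes $s_r$ with $r\in U$ and $l_r\le\eps$. This graph is finite if $\CA$ is.

The pointed graph $(\CS,b)$ is accepted. At $(q,(q,a))$, Eve chooses $U$ and pairs each successor $(r,a')$ or $s_r$ with $r$. By (T2), all of $U$ is used. A play either stays in $W$, where it follows a winning play of the tolerance game, or reaches some position $(r,s_r)$, from which she wins. Hence $(\CM(\CS),b)\in K$.

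Define an instance $\CB$ of $\CM(\CS)$ by changing the entries at nodes $(q,a)\in W$ as follows:
\begin{itemize}
\item the value of $p$ is the point of $I(\lambda_p(q))$ nearest to $p^\CA(a)$;
\item an edge to $(r,a')$ has as degree the point of $I(w(r))$ nearest to $R^\CA(a,a')$;
\item an edge to $s_r$ has degree $l_r$, which is allowed since $w(s_r)=w(r)$.
\end{itemize}
Then $(\CB,b)\in\overline K$. We claim that $\{(a,(q,a))\mid(q,a)\in W\}$ is an $\eps$-bisimulation between $\CA$ and $\CB$.

The condition on atoms is (T1). Suppose that $R^\CA(a,a')>\eps$, and let $g\in\Gamma$ be largest with $g<R^\CA(a,a')-\eps$. By (T3), $(q,a)$ has a successor $(r,a')$ with $I(w(r))=[g,g+h]$. The degree of this edge is
\[
\min(R^\CA(a,a'),g+h)\ge R^\CA(a,a')-\eps.
\]
Conversely, an edge of degree greater than $\eps$ from $(q,a)$ cannot lead to any $s_r$, so it leads to a pair $(r,a')$. Its degree is at most $\max(R^\CA(a,a'),l_r)$, which by (T2) is at most $R^\CA(a,a')+\eps$.
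\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Lemmas~\ref{lem:inv} and~\ref{lem:hull} give $\theta_K(a)\ge1-d(a,\overline K)$. Lemma~\ref{lem:repair} gives the reverse inequality when $\theta_K(a)>0$, and it is trivial otherwise.
\end{proof}

\section{A Fuzzy Janin--Walukiewicz Theorem}\label{sec:main}

\begin{thm}[Fuzzy Janin--Walukiewicz theorem]\label{thm:main}
Let $\Cl$ be the class of all models or the class of finite models. For a formula $\phi(x)$ of fuzzy MSO, the following are equivalent:
\begin{enumerate}
\item $\phi$ is qualitatively invariant over $\Cl$;
\item $\phi$ is non-expansive over $\Cl$;
\item there is a $\mu$-formula $\psi$ such that $\phi_\CA(a)=\psi_\CA(a)$ for all $\CA\in\Cl$ and $a\in A$.
\end{enumerate}
\end{thm}

\noindent By Lemma~\ref{lem:st}, every $\mu$-formula arises in this way.

\begin{proof}
Conditions (1) and (2) are equivalent by Lemma~\ref{lem:norm}, and (3) implies (2) by Lemma~\ref{lem:inv}. Assume (2), and let $N$ be a common denominator of the constants of $\phi$. For $T\in\Gamma$, put
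\[
K_T=\{(\CM,a)\mid\CM\in\Cl\text{ discrete},\ \phi_\CM(a)\ge T\}.
\]
This class is closed under $0$-bisimilarity. To see that it is regular, use Lemma~\ref{lem:discrete} to restrict fuzzy set quantifiers to $H$-valued sets, and code these by tuples of crisp sets. All subformulas then take values in the finite set $H$, so all suprema are attained. By induction, the statement that a subformula has a given value in $\CM(\CS)$ is expressible in two-valued MSO over $\CS$.

Theorem~\ref{thm:distance} now provides the $\mu$-formula
\begin{equation}\label{eq:nf}
\psi=\bigvee_{T\in\Gamma}\bigl(\theta_{K_T}\ominus(1-T)\bigr),\qquad\text{with}\quad
\psi(a)=\max_{T\in\Gamma}\,\max\bigl(T-d(a,\overline{K_T}),\,0\bigr).
\end{equation}
By Lemma~\ref{lem:round}(1), $\phi\ge T$ on $\overline{K_T}$. Non-expansivity gives $\phi(a)\ge T-d(a,\overline{K_T})$ for every $T$, so $\phi(a)\ge\psi(a)$.

For the converse we may assume $t=\phi(a)>0$. Let $T$ be the least element of $\Gamma$ with $T\ge t$. By Lemma~\ref{lem:round}(2), $d(a,\overline{K_T})\le\eps$ for every $\eps>T-t$; the models produced there have the same states as $\CA$, so they belong to $\Cl$. Hence $\psi(a)\ge T-(T-t)=t$.
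\end{proof}

\noindent In the normal form~\eqref{eq:nf}, an atom can be forgotten by erasing it. This extends the existence of uniform interpolants~\cite{GSW26} to fixpoint formulas. We write $\phi\le\chi$ for the pointwise order over all models.

\begin{cor}[Uniform interpolation]
For every $\mu$-formula $\phi$ and atom $p$, there is a $\mu$-formula $\phi^p$ that uses only atoms of $\phi$ other than $p$, such that $\phi\le\phi^p$, and $\phi^p\le\chi$ for every $p$-free $\mu$-formula $\chi$ with $\phi\le\chi$.
\end{cor}
\begin{proof}
Let $\At$ consist of the atoms of $\phi$. Bring $\phi$ into the form~\eqref{eq:nf}, and delete all conjuncts $\alpha_{q,p}$ to obtain $\phi^p$. By monotonicity, $\phi\le\phi^p$.

Let $\chi$ be as in the statement, possibly with further atoms, and suppose that the modified $\theta_{K_T}$ has value greater than $1-\eps$ at $a_0$. The proofs of Lemmas~\ref{lem:cuts} and~\ref{lem:repair}, with (T1) waived for $p$, give $(\CB,b)\in\overline{K_T}$. Interpret each further atom at $(q,a)$ by its value at $a$, and arbitrarily elsewhere. Then $a_0$ and $b$ are $\eps$-bisimilar w.r.t.\ all atoms except $p$. Hence
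\[
\chi(a_0)\ge\chi(b)-\eps\ge\phi(b)-\eps\ge T-\eps .
\]
It follows that $\chi$ dominates each disjunct of $\phi^p$.
\end{proof}

\section{Other Connectives}

A \emph{generalized formula} is formed like a formula of fuzzy MSO, but without fuzzy set variables and with arbitrary maps $[0,1]^k\to[0,1]$ as connectives. Regrading is no longer available, but Theorem~\ref{thm:distance} still applies. Recall that \L{}ukasiewicz conjunction is $u\otimes v=\max(u+v-1,0)$.

\begin{thm}\label{thm:approx}
Let $\phi(x)$ be a generalized formula.
\begin{enumerate}
\item If $\phi$ is non-expansive over $\Cl$, then it is a uniform limit over $\Cl$ of $\mu$-formulas.
\item If $\phi$ has continuous connectives and is qualitatively invariant over $\Cl$, then it is a uniform limit over $\Cl$ of combinations of $\mu$-formulas by $\lor$ and $\otimes$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\delta>0$. In both cases, there is an integer $k\ge1$ such that over $\Cl$,
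\begin{equation}\label{eq:lip}
|\phi(a)-\phi(b)|\le k\,d(a,b)+\delta .
\end{equation}
In case (1), take $k=1$. In case (2), induction shows that $\phi_\CA(a)$ is uniformly continuous in $\CA$ w.r.t.\ $\norm{\cdot}$, with a modulus that depends only on $\phi$. So $|\phi_\CA(a)-\phi_\CB(a)|\le k\norm{\CA-\CB}+\delta$ for some $k$, and Lemma~\ref{lem:frame} gives~\eqref{eq:lip}.

Choose $N$ so that $kh\le\delta$. On discrete models, each subformula takes values in a fixed finite set. The classes $K_T$ are therefore regular, as in the proof of Theorem~\ref{thm:main}. Let $\psi$ be the disjunction over $T\in\Gamma$ of the formulas $T\otimes\theta_{K_T}\otimes\dots\otimes\theta_{K_T}$, with $k$ copies of $\theta_{K_T}$. For $k=1$ this is equivalent to the $\mu$-formula~\eqref{eq:nf}. In general,
\[
\psi(a)=\max_{T\in\Gamma}\,\max\bigl(T-k\,d(a,\overline{K_T}),\,0\bigr).
\]
By~\eqref{eq:lip}, the values of $\phi$ on a discrete model and on any of its instances differ by at most $2\delta$. Thus $\phi\ge T-2\delta$ on $\overline{K_T}$, and another use of~\eqref{eq:lip} gives $\psi\le\phi+3\delta$.

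Conversely, any $\CA\in\Cl$ is an instance of a discrete $\CM\in\Cl$. Let $T\in\Gamma$ be largest with $T\le\phi_\CM(a)$. Then $(\CA,a)\in\overline{K_T}$, so $\psi(a)\ge T\ge\phi_\CM(a)-h\ge\phi_\CA(a)-3\delta$.
\end{proof}

\noindent Approximation cannot be avoided here, even if the $\mu$-calculus is given the new connectives too. Consider the following first-order formula of \L{}ukasiewicz logic, in which $|u-v|$ is definable:
\[
\gamma(x)=\exists y.\,\bigl(R(x,y)\land\forall z.\,(\neg R(x,z)\lor|p(y)-q(z)|)\bigr).
\]
It is qualitatively invariant, since a $0$-bisimulation matches each successor with one that has the same atom values and at least the same degree. By Lemma~\ref{lem:frame}, $\gamma/2$ is non-expansive.

\begin{prop}
Extend the fuzzy $\mu$-calculus by arbitrary connectives, allowing least and greatest fixpoints of monotone formulas. Neither $\gamma$ nor $\gamma/2$ is definable in this extension, even over finite models.
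\end{prop}
\begin{proof}
A \emph{star} is a finite model with transitions of degree $1$ from a root to all other states, its leaves, and no other transitions. Let $\chi$ have $k$ occurrences of $\Diamond$. Fix a star and the values of the free variables at its leaves. We claim that there is a set $L$ of at most $k$ leaves such that deleting leaves outside $L$ does not change $\chi$ at the root, whatever values the variables have at the root.

We argue by induction, using that the value of a formula at a leaf depends only on the atoms and variables at that leaf. For $\Diamond\psi$, take a leaf maximizing $\psi$, if there are any leaves. For a connective, take the union of the sets for its arguments. A fixpoint $\mu X.\psi$ or $\nu X.\psi$ can be computed first at the leaves, and then at the root with $X$ fixed to the resulting values on the leaves. Take the set for $\psi$ under that valuation. This proves the claim.

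Now let $n>\max(k,1)$, and give the leaves $i=0,\dots,n-1$ the values $q(i)=i/n$ and $p(i)=((i+1)\bmod n)/n$. Then $\gamma$ has value $0$ at the root. After deleting any one leaf, its value is at least $1/n$. Since some leaf lies outside $L$, the formula $\chi$ defines neither $\gamma$ nor $\gamma/2$.
\end{proof}

\section{Conclusions}

The fuzzy $\mu$-calculus defines exactly those properties of fuzzy MSO that respect behavioural distance, whether models are finite or arbitrary. The proof separates two ingredients. Definability of the distance to a regular class does not depend on the connectives of the second-order language, and it gives approximation for all of them. Exactness comes from the regrading symmetry of minimum, negation and constant shifts, and it fails for \L{}ukasiewicz logic.

We have not treated \L{}ukasiewicz MSO with quantifiers over fuzzy sets, for which our reduction to finitely many truth values breaks down. Our method also does not cover the probabilistic expectation modality of~\cite{WSPK19}. For converse modalities over finite models, it would need a two-way version of Fact~\ref{fact:jw}, which to our knowledge is open.

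\begin{thebibliography}{99}\small
\bibitem{AFS09} L.~de Alfaro, M.~Faella, and M.~Stoelinga. Linear and branching system metrics. \emph{IEEE Trans.\ Software Eng.} 35(2), 2009.
\bibitem{AN01} A.~Arnold and D.~Niwi\'nski. \emph{Rudiments of $\mu$-Calculus}. North-Holland, 2001.
\bibitem{Ben76} J.~van Benthem. \emph{Modal Correspondence Theory}. PhD thesis, University of Amsterdam, 1976.
\bibitem{BG04} G.~Bruns and P.~Godefroid. Model checking with multi-valued logics. In \emph{ICALP}, 2004.
\bibitem{CDK25} T.~Colcombet, A.~Doumane, and D.~Kuperberg. Tree algebras and bisimulation-invariant MSO on finite graphs. In \emph{ICALP}, 2025. Extended version: arXiv:2407.12677.
\bibitem{DH00} G.~D'Agostino and M.~Hollenberg. Logical questions concerning the $\mu$-calculus: interpolation, Lyndon and \L{}o\'s--Tarski. \emph{J.\ Symb.\ Log.} 65(1), 2000.
\bibitem{EJ91} E.~A.~Emerson and C.~S.~Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.
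\bibitem{ESV17} S.~Enqvist, F.~Seifan, and Y.~Venema. An expressive completeness theorem for coalgebraic modal $\mu$-calculi. \emph{Log.\ Methods Comput.\ Sci.} 13(2), 2017.
\bibitem{FKLT14} U.~Fahrenberg, J.~K\v{r}et\'insk\'y, A.~Legay, and L.-M.~Traonouez. Compositionality for quantitative specifications. arXiv:1408.1256, 2014.
\bibitem{GSW26} S.~Gebhart, L.~Schr\"oder, and P.~Wild. Non-expansive fuzzy modal logic has uniform interpolation. arXiv:2610.32335, 2026.
\bibitem{JW95} D.~Janin and I.~Walukiewicz. Automata for the modal $\mu$-calculus and related results. In \emph{MFCS}, 1995.
\bibitem{JW96} D.~Janin and I.~Walukiewicz. On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic. In \emph{CONCUR}, 1996.
\bibitem{McS34} E.~J.~McShane. Extension of range of functions. \emph{Bull.\ Amer.\ Math.\ Soc.} 40, 1934.
\bibitem{Ros97} E.~Rosen. Modal logic over finite structures. \emph{J.\ Log.\ Lang.\ Inf.} 6(4), 1997.
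\bibitem{WS21} P.~Wild and L.~Schr\"oder. A quantified coalgebraic van Benthem theorem. In \emph{FoSSaCS}, 2021.
\bibitem{WSPK18} P.~Wild, L.~Schr\"oder, D.~Pattinson, and B.~K\"onig. A van Benthem theorem for fuzzy modal logic. In \emph{LICS}, 2018.
\bibitem{WSPK19} P.~Wild, L.~Schr\"oder, D.~Pattinson, and B.~K\"onig. A modal characterization theorem for a probabilistic fuzzy description logic. In \emph{IJCAI}, 2019.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsubsection*{Proof of Lemma~\ref{lem:st}}

We translate by induction, preserving the polarity of free fuzzy set variables. A formula $\Diamond\psi$ becomes $\exists y.\,R(x,y)\land\psi(y)$, and propositional connectives are unchanged. By duality, it remains to define the greatest fixpoint of an MSO formula $\psi(X,y)$ in which $X$ occurs positively. Let $N$ be a common denominator of its constants.

Write $\clip{u}=\min(1,\max(0,u))$. The maps $u\mapsto\clip{u+j/N}$ for $j\in\Int$ are definable and commute with $\land,\lor,\exists,\forall$. Moreover,
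\[
\clip{\clip{u+e}+e'}=\bigl(\clip{u+e+e'}\lor\clip{e'}\bigr)\land\clip{1+e'}.
\]
Pushing negations and shifts inwards, we may thus assume that $\psi$ is built by $\land,\lor,\exists,\forall$ from constants and shifted literals. In particular, $X$ occurs only in the form $\clip{X(z)+j/N}$.

Take fresh crisp variables $Z_0,\dots,Z_{N-1}$, and read $Z_i(z)$ as $1$ for $i<0$ and as $0$ for $i\ge N$. Obtain $\psi_i$ from $\psi$ by replacing each $\clip{X(z)+j/N}$ with $Z_{i-j}(z)$. We claim that the greatest fixpoint $X^*$ is defined by
\[
\bigvee_{0\le k<N}\exists Z_0\cdots\exists Z_{N-1}.\ Z_k(x)\land\tfrac{k+1}N\land\bigwedge_{0\le i<N}\forall y.\,\Bigl(\neg Z_i(y)\lor\clip{\psi_i(y)+\tfrac{k-i}N}\Bigr).
\]
Given $t$ and $k$, put $t_i=t+(i-k)/N$ for $i\in\Int$.

Suppose that the $k$-th disjunct exceeds $t\ge0$ at $x$, as witnessed by $Z_0,\dots,Z_{N-1}$. Then $t<(k+1)/N$, so $t_i<0$ for $i<0$ and $t_i<1$ for $i<N$. Define
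\[
X(z)=\max\bigl(\{0\}\cup\{t_i\mid0\le i<N,\ z\in Z_i\}\bigr).
\]
For $0\le i<N$ we have $\clip{X(z)+j/N}\ge\min(Z_{i-j}(z),t_i)$. Since $\min(-,t_i)$ commutes with $\land,\lor,\exists,\forall$, it follows that $\psi(X,y)\ge\min(\psi_i(y),t_i)$. For $y\in Z_i$ we have $\psi_i(y)>t_i$, so $\psi(X,y)\ge t_i$. Thus $X$ is a post-fixpoint, and $X^*(x)\ge X(x)\ge t$.

Conversely, let $t<X^*(x)$ with $k/N<t<(k+1)/N$ and $0\le k<N$. Put $Z_i=\{z\mid X^*(z)>t_i\}$, which agrees with our convention for $i<0$ and $i\ge N$. For $0\le i<N$ we have $\clip{X^*(z)+j/N}\le\max(Z_{i-j}(z),t_i)$, and hence
\[
X^*(y)=\psi(X^*,y)\le\max(\psi_i(y),t_i).
\]
So $\psi_i(y)>t_i$ for all $y\in Z_i$, and the $k$-th disjunct has value at least $t$ at $x$. If $X^*(x)>0$, then such $t$ come arbitrarily close to $X^*(x)$. This proves the claim. \qed

\subsubsection*{Proof of Lemma~\ref{lem:inv}}

Let $\rho$ be an $\eps$-bisimulation between $\CA$ and $\CB$. Relate $f\colon A\to[0,1]$ to $f'\colon B\to[0,1]$ if $|f(a)-f'(b)|\le\eps$ for all $(a,b)\in\rho$. This relation is closed under joins and meets, contains the interpretations of atoms and constants, and is preserved by $\neg$ and $(-)\ominus c$.

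It is also preserved by $\Diamond$. Indeed, for $(a,b)\in\rho$ and any $a'$ we have
\[
\min(R^\CA(a,a'),f(a'))-\eps\le(\Diamond f')(b).
\]
This is trivial if $R^\CA(a,a')\le\eps$, and otherwise follows by considering the successor of $b$ supplied by $\rho$. The other direction is symmetric. By induction, using Lemma~\ref{lem:transfer} for fixpoints, every formula has related values under related valuations. \qed

\subsubsection*{Proof of Lemma~\ref{lem:cuts}}

Put $t=1-\eps$. Call a set $W$ a \emph{cut} of a $[0,1]$-valued map $f$ if
\[
\{f>t\}\subseteq W\subseteq\{f\ge t\}.
\]
This relation between maps and sets is closed under arbitrary joins and meets. We find cuts for the three kinds of conjunct in~\eqref{eq:system}. In (b) and (c), $W\subseteq A$ is a cut of $\psi$.

(a) The value of $\alpha_{q,p}$ is $1$ minus the distance from $p(a)$ to $I(\lambda_p(q))$. So the states satisfying (T1) for $p$ form a cut of $\alpha_{q,p}$.

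(b) A cut of $\langle l\rangle\psi$ is formed by the states $a$ such that $l\le\eps$ or some $a'\in W$ has $R(a,a')\ge l-\eps$. Indeed, if $(\langle l\rangle\psi)(a)>t$ and $l>\eps$, then some $a'$ satisfies
\[
\min\bigl(R(a,a'),\psi(a')\ominus(1-l)\bigr)>l-\eps>0 .
\]
Then $\psi(a')>t$, so $a'\in W$. Conversely, if $l\le\eps$, then $(\langle l\rangle\psi)(a)\ge1-l\ge t$. If $a'\in W$ has $R(a,a')\ge l-\eps$, then the displayed minimum is at least $l-\eps$, and again the value is at least $t$.

(c) A cut of $[g]\psi$ is formed by the states $a$ such that every $a'$ with $R(a,a')>g+\eps$ lies in $W$. Indeed, if $([g]\psi)(a)>t$, then
\[
\min\bigl(R(a,a'),1-\psi(a')+g\bigr)<g+\eps\qquad\text{for all }a',
\]
so $R(a,a')>g+\eps$ forces $\psi(a')>t$. Conversely, if all such $a'$ lie in $W$, then this minimum is always at most $g+\eps$, so $([g]\psi)(a)\ge t$.

Now let $W_i\subseteq Q\times A$ be a cut of $Y_i$ for $0\le i\le n$. At a position $(q,a)$, and for $U\in\Delta(q)$, put
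\[
P_U=\{(r,a')\in U\times A\mid(r,a')\in W_{\Omega(r)},\ R(a,a')\ge l_r-\eps\}.
\]
Eve has a legal move with all pairs $(r,a')$ in $W_{\Omega(r)}$ if and only if some move $(U,P_U)$ is legal. Pairs demanded by (T3) satisfy $R(a,a')\ge l_r-\eps$ automatically, since they have $l_r=g$. By (a)--(c), the positions with such a move therefore form a cut of $F(Y_0,\dots,Y_n)$.

Apply Lemma~\ref{lem:transfer} to the $n+1$ fixpoints in turn, starting with the innermost. By Fact~\ref{fact:games}, Eve's winning region is a cut of $v$, as claimed. \qed

\end{document}
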